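\documentclass[11pt,a4paper]{article}

\usepackage[utf8]{inputenc}
\usepackage[english]{babel}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{a4wide}
\usepackage[shortlabels]{enumitem}
\usepackage{algorithm}
\usepackage{algpseudocode}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cR}{{\cal R}_2}
\newcommand{\cll}{{\rm sp}}
\newcommand{\OPT}{{\rm OPT}}

\title{\bf Arborescences and cheapest globally rigid supergraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Jord\'an and Vill\'anyi gave a 5-approximation algorithm for finding a cheapest supergraph of a given graph that is globally rigid in $\R^2$. Their proof rests on a structure theory of weakly globally linked pairs. We give a short proof that needs none of this theory. The key observation is that adding a set of edges to a minimally rigid graph makes its rigidity matroid connected exactly when every vertex of an auxiliary digraph is reachable from a root. By deleting some arcs of this digraph we also improve the approximation ratio to 3, and to 2 for rigid input graphs.
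\end{abstract}

\section{Introduction}

A {\it framework} $(G,p)$ in the plane consists of a graph $G=(V,E)$ and a map $p:V\to\R^2$. It is {\it globally rigid} if every map $q:V\to\R^2$ that satisfies $\|q(u)-q(v)\|=\|p(u)-p(v)\|$ for all $uv\in E$ satisfies this equation for all $u,v\in V$. It is {\it rigid} if the same is true of the maps $q$ in some neighbourhood of $p$. When the coordinates of $p$ are algebraically independent over $\mathbb{Q}$, both properties are determined by $G$ \cite{AR,Con,GHT}, and we call $G$ itself {\it globally rigid} or {\it rigid} accordingly. Both properties are preserved by adding edges.

An instance of the {\it cheapest globally rigid supergraph} problem is a graph $G$ with a cost $c(f)\in[0,\infty]$ for each non-edge $f$. The task is to choose a set $E'$ of non-edges, of least total cost, such that $G+E'$ is globally rigid. Jord\'an and Mih\'alyk\'o \cite{JM} proved that the problem is NP-hard and approximated some special cases. For rigid inputs with uniform costs, Kir\'aly and Mih\'alyk\'o \cite{KM} found an exact polynomial algorithm. The first constant ratio for the general problem is the main result of Jord\'an and Vill\'anyi \cite{JV}.

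\begin{theorem}\label{thm:five}\cite[Theorem 6.3]{JV}
The cheapest globally rigid supergraph problem in $\R^2$ has a polynomial time 5-approximation algorithm.
\end{theorem}

The proof in \cite{JV} starts with a cheapest rigid supergraph and forms its totally loose closure, using the characterization of weakly globally linked pairs from \cite{wgl}. It then decomposes the closure into a tree of cliques and saturated non-globally rigid graphs, describes the globally rigid augmentations in terms of this tree, and approximates two augmentation problems on trees.

We keep the first step and replace the rest. A graph on at least four vertices is globally rigid exactly when it is 3-connected and its rigidity matroid is connected \cite{JJ}. A factor 2 for the first condition has long been available \cite{ADNP}. We show that, once a minimally rigid graph is fixed, a single cheapest arborescence gives a factor 2 for the second. The only property of rigidity used for this is Laman's count. With one more page of argument the same arborescence takes care of both conditions. This removes the appeal to \cite{ADNP} and improves the ratio.

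\begin{theorem}\label{thm:three}
The cheapest globally rigid supergraph problem in $\R^2$ has a polynomial time 3-approximation algorithm. On rigid input graphs its ratio is at most 2.
\end{theorem}

Several ingredients have precedents. Smallest tight sets and matroid components were used for minimum size augmentations by Garc\'ia and Tejel \cite{GT} and by Kir\'aly and Mih\'alyk\'o \cite{KM}. The sets $R_y$ below are closely related to the Assur decomposition of a pinned graph \cite{SSW}. Paying for an edge once at each end in order to obtain an arborescence problem goes back to Frederickson and J\'aJ\'a \cite{FJ} and Khuller and Thurimella \cite{KT}, and a similar doubling appears in \cite[Lemma 6.2]{JV}. The uncrossing in Section \ref{sec:three} is of the kind used by Frank \cite{Frank} for rooted connectivity. The new point is that the digraph can be read off directly from the fundamental circuits of a base, with no tree representation. We neither use nor reprove the structural results of \cite{JV}.

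Section \ref{sec:pre} collects the tools. We introduce the digraph in Section \ref{sec:conn} and deduce Theorem \ref{thm:five} in Section \ref{sec:five}. Section \ref{sec:three}, which is needed only for the better ratio, proves Theorem \ref{thm:three}. The routine verification of the running times is in Section \ref{sec:algo}.

\section{Preliminaries}
\label{sec:pre}

We work on a fixed vertex set $V$ with $|V|\geq 4$ and identify a graph on $V$ with its edge set. For a graph $H$ and $X\subseteq V$, we write $H[X]$ for the set of edges of $H$ with both ends in $X$. The {\it rigidity matroid} $\cR(H)$ is the row matroid of the rigidity matrix of a generic framework on $H$. We use it only through the following two theorems.

\begin{theorem}\label{thm:laman}\cite{Laman}
A set $I\subseteq H$ is independent in $\cR(H)$ if and only if $|I[X]|\leq 2|X|-3$ for all $X\subseteq V$ with $|X|\geq 2$. The graph $H$ is rigid if and only if $\cR(H)$ has rank $2|V|-3$.
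\end{theorem}

The {\it components} of a matroid are the classes of the equivalence relation ``equal or contained in a common circuit''. We call $H$ {\it $\cR$-connected} if $\cR(H)$ has a single component.

\begin{theorem}\label{thm:JJ}\cite{JJ}
For $|V|\geq 4$, the globally rigid graphs on $V$ are precisely those that are both 3-connected and $\cR$-connected.
\end{theorem}

We also need two classical algorithms. For non-negative costs, a cheapest spanning arborescence with a given root can be found in polynomial time \cite{Edmonds}. For non-negative costs, there is also a polynomial time 2-approximation algorithm for the cheapest 3-connected spanning subgraph of a 3-connected graph \cite{ADNP}.

Let $B$ be a {\it minimally rigid} graph on $V$, that is, an independent set of $2|V|-3$ edges. Put $i(X)=|B[X]|$, and call $X$ {\it tight} if $|X|\geq 2$ and $i(X)=2|X|-3$. Thus $V$ is tight, and so is the pair of ends of any edge of $B$. The next two lemmas are standard.

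\begin{lemma}\label{lem:tight}
If $X,Y$ are tight and $|X\cap Y|\geq 2$, then $X\cap Y$ and $X\cup Y$ are tight, and $B[X\cup Y]=B[X]\cup B[Y]$.
\end{lemma}
\begin{proof}
Equality must hold throughout in
$$i(X)+i(Y)\leq i(X\cap Y)+i(X\cup Y)\leq (2|X\cap Y|-3)+(2|X\cup Y|-3)=i(X)+i(Y).$$
Equality in the first step means that no edge of $B$ joins $X-Y$ to $Y-X$.
\end{proof}

Hence every $Z\subseteq V$ with $|Z|\geq 2$ lies in a unique smallest tight set $\cll(Z)$. For a non-edge $f=uv$ of $B$ let $T_f=\cll(\{u,v\})$, and let $C_f$ be the unique circuit in $B+f$.

\begin{lemma}\label{lem:circuit}
$C_f=B[T_f]+f$.
\end{lemma}
\begin{proof}
The circuit $C_f$ violates the count of Theorem \ref{thm:laman} on some set $X$, and by minimality all its edges lie within $X$. As $C_f-f\subseteq B[X]$, the set $X$ is tight and $C_f=B[X]+f$. So $T_f\subseteq X$, and $C_f$ contains the dependent set $B[T_f]+f$. Therefore the two are equal.
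\end{proof}

\section{$\cR$-connected supergraphs}
\label{sec:conn}

Fix a minimally rigid graph $B$ and an edge $rs\in B$. For $y\in V$ put $R_y=\cll(\{r,s,y\})$. Given a set $F$ of non-edges of $B$, let $D_F$ be the digraph on $V$ with the following arcs.
\begin{itemize}
\item There is a {\it free arc} $y\to v$ whenever $v\in R_y$.
\item For $f\in F$, there is an {\it $f$-arc} $y\to v$ whenever $v$ is an end of $f$ and $|R_y\cap T_f|\geq 2$.
\end{itemize}
We call $f$ the {\it label} of an $f$-arc. Parallel arcs are kept and loops are ignored.

\begin{theorem}\label{thm:reach}
$B+F$ is $\cR$-connected if and only if every vertex is reachable from $r$ in $D_F$.
\end{theorem}
\begin{proof}
Suppose first that $B+F$ is $\cR$-connected, and let $X$ be the set of vertices reachable from $r$. Because of the free arcs, $X=\bigcup_{y\in X}R_y$. All these sets contain $r$ and $s$, so by Lemma \ref{lem:tight} the set $X$ is tight and $B[X]=\bigcup_{y\in X}B[R_y]$. Let $f\in F$. If $C_f$ has an edge in $B[X]$, then this edge lies within $R_y\cap T_f$ for some $y\in X$. The $f$-arcs from $y$ put both ends of $f$ in $X$, and hence $T_f\subseteq X$.

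Thus each $C_f$ is either contained in or disjoint from the set
$$J=B[X]\cup\{f\in F: T_f\subseteq X\}.$$
So $B\cap J$ spans $J$ and $B-J$ spans the complement of $J$, which means that $\cR(B+F)$ is the direct sum of its restrictions to these two sets. As $rs\in J$ and the matroid is connected, $J=B+F$. Hence $X=V$.

Suppose next that every vertex is reachable from $r$. Let $K$ be the component of $\cR(B+F)$ that contains $rs$, and let $X$ be a maximal tight set with $r,s\in X$ and $B[X]\subseteq K$. We show that no arc leaves $X$. For $y\in X$ we have $R_y\subseteq X$, which settles the free arcs. If an $f$-arc starts at $y\in X$, then $|X\cap T_f|\geq 2$. So $X\cap T_f$ is tight and induces an edge of $B$. This edge belongs to both $K$ and $C_f$, whence $C_f\subseteq K$. By Lemma \ref{lem:tight} and the maximality of $X$ we get $T_f\subseteq X$, so the arc ends in $X$.

It follows that $X=V$ and $B\subseteq K$. Since each $C_f$ meets $B$, we have $F\subseteq K$ too.
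\end{proof}

\section{Cheapest globally rigid supergraphs}
\label{sec:five}

Let $G=(V,E)$ and $c$ be an instance of the problem, with optimum $\OPT$. On at most three vertices only the complete graphs are globally rigid, so we may assume $|V|\geq 4$. Give the edges of $G$ cost zero, and let $A$ be the set of all pairs of finite cost. If $A$ is not globally rigid, then $\OPT=\infty$ and we may return all non-edges of $G$. So assume that $A$ is globally rigid. Then $\OPT$ is the least cost of a globally rigid spanning subgraph of $A$.

Let $B\subseteq A$ be minimally rigid and $rs\in B$. In $D_{A-B}$ we give the free arcs cost zero and the $f$-arcs cost $c(f)$. All arborescences below are spanning and rooted at $r$.

\begin{lemma}\label{lem:arb}
Let $D$ be a spanning subdigraph of $D_{A-B}$ and let $F^*\subseteq A-B$. Suppose that every vertex is reachable from $r$ in $D$ along free arcs and arcs with labels in $F^*$. Then the set $F$ of labels in a cheapest arborescence of $D$ satisfies $c(F)\leq 2c(F^*)$.
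\end{lemma}
\begin{proof}
The free arcs and the arcs with labels in $F^*$ contain an arborescence of $D$. It enters each vertex at most once, and every $f$-arc enters an end of $f$. So it uses each label at most twice and costs at most $2c(F^*)$. A cheapest arborescence costs no more than this, and at least $c(F)$.
\end{proof}

\begin{algorithm}[ht]
\caption{}\label{alg:five}
\begin{algorithmic}[1]
\State $B\gets$ a cheapest base of $\cR(A)$, and $rs\gets$ any edge of $B$
\State $F\gets$ the set of labels in a cheapest arborescence of $D_{A-B}$
\State $P\gets$ a 2-approximation of the cheapest 3-connected spanning subgraph of $A$
\State \textbf{return} $(B\cup F\cup P)-E$
\end{algorithmic}
\end{algorithm}

\begin{proof}[Proof of Theorem \ref{thm:five}]
We analyse Algorithm \ref{alg:five}. Let $H^*\subseteq A$ be a globally rigid graph of cost $\OPT$. It is rigid, so it contains a base of $\cR(A)$, and $c(B)\leq\OPT$. It is 3-connected, so $c(P)\leq 2\,\OPT$. Put $F^*=H^*-B$. The graph $B+F^*$ contains $H^*$, so it is globally rigid and hence $\cR$-connected. By Theorem \ref{thm:reach} and Lemma \ref{lem:arb}, the arborescence in line 2 exists and $c(F)\leq 2c(F^*)\leq 2\,\OPT$. The output therefore costs at most $5\,\OPT$.

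The graph $B\cup F\cup P$ is 3-connected because it contains $P$. It is $\cR$-connected by Theorem \ref{thm:reach}, because $D_{F\cup(P-B)}$ contains the arborescence found in line 2. By Theorem \ref{thm:JJ} it is globally rigid, and so is the supergraph of $G$ that the algorithm returns.
\end{proof}

\section{A 3-approximation algorithm}
\label{sec:three}

We now delete those arcs of $D_F$ that pass behind a separating pair of vertices without repairing it. Reachability in what remains will characterize global rigidity.

\subsection{Pockets}

Let $N_H(Z)$ be the set of vertices outside $Z$ that have a neighbour in $Z$ in the graph $H$, and let $N(Z)=N_B(Z)$.

\begin{lemma}\label{lem:glue}
Let $X$ be tight and $Z\subseteq V$.
\begin{enumerate}[(a)]
\item If $N(Z)\subseteq X$, then $X\cup Z$ and $X\cup(V-Z)$ are tight.
\item If $|X|\geq 3$, then $X$ induces a 2-connected subgraph of $B$. In particular, if $|N(Z)|=2$ and $X$ meets both $Z$ and $V-Z-N(Z)$, then $N(Z)\subseteq X$.
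\end{enumerate}
\end{lemma}
\begin{proof}
(a) The two sets have intersection $X$ and union $V$, and every edge of $B$ lies within one of them. So their values of $i$ add up to $i(X)+i(V)$, which forces both to be tight.

(b) Otherwise $B[X]=B[X_1]\cup B[X_2]$ for sets with $X_1\cup X_2=X$, $|X_1\cap X_2|=1$ and $|X_1|,|X_2|\geq 2$. This gives $i(X)\leq 2(|X|+1)-6<2|X|-3$.
\end{proof}

In particular $B$ is 2-connected. From now on we choose the root $r$ so that $B-r$ is 2-connected as well, and let $s$ be any neighbour of $r$. Such a root exists. If $B$ has a vertex $r$ of degree two, then $V-r$ is tight and Lemma \ref{lem:glue}(b) applies. Otherwise we use the theorem of Chartrand, Kaugars and Lick \cite{CKL} that every 2-connected graph of minimum degree at least three has a vertex whose deletion leaves a 2-connected graph.

A {\it pocket} of a graph $H\supseteq B$ is a non-empty set $Z\subseteq V$ with $r\notin Z\cup N_H(Z)$ and $|N_H(Z)|\leq 2$. Since $B$ is 2-connected, such a set has $N_H(Z)=N(Z)$ and $|N(Z)|=2$. So the pockets of $H$ are the pockets $Z$ of $B$ for which no edge of $H$ joins $Z$ to $V-Z-N(Z)$. By the choice of $r$, no separating pair of $H$ contains $r$. Hence $H$ is 3-connected if and only if it has no pocket.

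\begin{lemma}\label{lem:uncross}
If two pockets of $H$ intersect, then their intersection and their union are pockets of $H$.
\end{lemma}
\begin{proof}
Both sets are non-empty, and neither contains $r$ or a neighbour of $r$. So each has at least two neighbours. By the submodularity of $|N_H(\cdot)|$, the two numbers of neighbours add up to at most four.
\end{proof}

\subsection{The characterization of globally rigid supergraphs}

The {\it host} of an arc of $D_F$ is the graph $B$ if the arc is free, and $B+f$ if it is an $f$-arc. An arc $y\to v$ is {\it blocked} if some pocket of its host contains $v$ but not $y$. Let $D'_F$ be obtained from $D_F$ by deleting the blocked arcs. Whether an arc is blocked does not depend on $F$.

\begin{lemma}\label{lem:empty}
Let $S$ be the set of vertices reachable from $r$ in $D'_F$, and let $y\to v$ be an arc of $D_F$ with $y\in S$ and $v\notin S$. Then the host of this arc has a pocket that contains $v$ and is disjoint from $S$.
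\end{lemma}
\begin{proof}
The arc is blocked. So by Lemma \ref{lem:uncross} its host has a smallest pocket $Z$ containing $v$, and $y\notin Z$. Let $Q=N(Z)$, and suppose that there is a vertex $z\in Z\cap S$. Lemma \ref{lem:glue}(b) gives $Q\subseteq R_z$. By Lemma \ref{lem:glue}(a) the set $R_z\cup(V-Z)$ is tight. It contains $r,s,y$, and hence $R_y$. Thus
$$R_y\cap(Z\cup Q)\subseteq R_z.$$

We claim that $D_F$ has an arc $z\to v$ with the same host as $y\to v$. If $y\to v$ is free, then $v\in R_y\cap Z\subseteq R_z$, as required. Suppose it is an $f$-arc. If $T_f\subseteq Z\cup Q$, then $R_y\cap T_f\subseteq R_z\cap T_f$. If not, then $Q\subseteq R_z\cap T_f$ by Lemma \ref{lem:glue}(b). In both cases $|R_z\cap T_f|\geq 2$, and the claim follows.

The arc $z\to v$ is not blocked, as every pocket of the host that contains $v$ contains $Z$. So $v\in S$, a contradiction.
\end{proof}

\begin{theorem}\label{thm:global}
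$B+F$ is globally rigid if and only if every vertex is reachable from $r$ in $D'_F$.
\end{theorem}
\begin{proof}
Suppose first that every vertex is reachable. Then $B+F$ is $\cR$-connected by Theorem \ref{thm:reach}. A pocket of $B+F$ would be a pocket of every host, so all arcs entering it would be blocked. Hence $B+F$ has no pocket and is 3-connected. By Theorem \ref{thm:JJ} it is globally rigid.

Suppose next that $B+F$ is globally rigid, but the set $S$ of vertices reachable in $D'_F$ is not $V$. By Theorems \ref{thm:JJ} and \ref{thm:reach}, some arc $y\to v$ of $D_F$ leaves $S$. Let $Z$ be the pocket given by Lemma \ref{lem:empty}, let $W$ be a maximal pocket of $B$ with $Z\subseteq W\subseteq V-S$, and put $Q=N(W)$. As $B+F$ is 3-connected, there is an edge $g=xw\in F$ with $w\in W$ and $x\notin W\cup Q$. Lemma \ref{lem:glue}(b) gives $Q\subseteq T_g$.

We claim that $|R_y\cap T_g|\geq 2$. If $R_y$ meets $W$, then $Q\subseteq R_y$ by Lemma \ref{lem:glue}(b), and we are done. Otherwise $v\notin R_y$, so $y\to v$ is an $f$-arc for some $f\in F$. Since $Z$ is a pocket of $B+f$ containing the end $v$ of $f$, both ends of $f$ lie in $Z\cup N(Z)\subseteq W\cup Q\subseteq W\cup T_g$. The last set is tight by Lemma \ref{lem:glue}(a), so it contains $T_f$. As $R_y$ misses $W$, we get $R_y\cap T_f\subseteq R_y\cap T_g$, which proves the claim.

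So $y\to w$ is a $g$-arc of $D_F$ that leaves $S$. By Lemma \ref{lem:empty}, $B+g$ has a pocket $Z'$ that contains $w$ and is disjoint from $S$. Lemma \ref{lem:uncross}, applied in $B$, and the maximality of $W$ give $Z'\subseteq W$. But then $x\in Z'\cup N(Z')\subseteq W\cup Q$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:three}]
With the conventions of Section \ref{sec:five}, take a cheapest base $B$ of $\cR(A)$ and choose $rs$ as above. Let $F$ be the set of labels in a cheapest arborescence of $D'_{A-B}$, and return $(B\cup F)-E$.

As before, $c(B)\leq \OPT$, and $B+F^*$ is globally rigid for some $F^*\subseteq A-B$ with $c(F^*)\leq\OPT$. By Theorem \ref{thm:global} and Lemma \ref{lem:arb}, the arborescence exists and $c(F)\leq 2\,\OPT$. It lies in $D'_F$, so $B+F$ is globally rigid by Theorem \ref{thm:global}. The output costs at most $c(B)+2\,\OPT\leq 3\,\OPT$. If $G$ is rigid, then $E$ contains a base, so $c(B)=0$ and the cost is at most $2\,\OPT$.
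\end{proof}

\section{Algorithmic aspects}
\label{sec:algo}

Independence in the rigidity matroid can be tested in polynomial time \cite{BJ}. So we can test whether $A$ is globally rigid by Theorem \ref{thm:JJ}, and find $B$ by the greedy algorithm. For $|Z|\geq 2$, the set $\cll(Z)$ is the smallest minimizer of the submodular function $2|X|-i(X)$ over the sets $X\supseteq Z$, so it is computable in polynomial time \cite{Sch}. This gives the sets $R_y$ and $T_f$, and hence the digraph $D_{A-B}$, which has $|V|$ vertices and $O(|V|^3)$ arcs. Lines 2 and 3 of Algorithm \ref{alg:five} then call the algorithms of \cite{Edmonds} and \cite{ADNP}.

For Theorem \ref{thm:three} we find the root by trying every vertex. An arc $y\to v$ with host $H$ is blocked exactly when, for some pair $Q\subseteq V-\{r,v\}$, the component of $v$ in $H-Q$ contains neither $r$ nor $y$. This can be checked by trying every pair. Thus both algorithms run in polynomial time.

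\end{document}
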